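\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Growth rates of geodesic counts in flip-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the largest number of geodesics between two triangulations at distance $k$ in the flip-graph of a surface. Parlier and Pournin decided whether this number grows polynomially or exponentially, except for one-holed tori and for the $4$-punctured sphere. We show that the growth is exponential in both cases and we compute its exact rate: it is the real root of $x^3=x^2+1$ for the former and $(4+\sqrt6)^{1/4}$ for the latter. For the other surfaces, we determine the base of the exponential, or the degree of the polynomial, up to an absolute constant factor.
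\end{abstract}
\maketitle

\section{Introduction}

Two vertices at distance $k$ in a graph can be joined by many geodesics. There is only one in a tree, there can be about $2^k/\sqrt{k}$ in the square grid, and there are never more than $2(D/2)^k$ when the degrees are at most $D$ \cite{BT}. The flip-graphs of surfaces, which are quasi-isometric models of mapping class groups \cite{DP}, have both tree-like and grid-like parts. However, the number of geodesics is not a quasi-isometry invariant, and it has to be estimated in the flip-graph itself.

Let $\Sigma$ be a compact, connected, orientable surface of genus $g$ with $p$ interior marked points, called punctures, and $b$ boundary curves. These curves carry $n$ marked points in total, and at least one each. The vertices of the flip-graph $\F(\Sigma)$ are the triangulations of $\Sigma$ on these marked points, and two triangulations are adjacent when they differ by one arc. We assume throughout that $\F(\Sigma)$ is infinite. Among the surfaces that can be triangulated, this excludes only the disks with at most one puncture and the $3$-punctured sphere. We denote by $\Delta_k(\Sigma)$ the largest number of geodesics between two vertices of $\F(\Sigma)$ at distance $k$.

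This quantity was introduced by Parlier and Pournin \cite{PP}. They prove that $\Delta_k(\Sigma)$ is at least of order $2^k/\sqrt{k}$, by finding a strongly convex square grid in $\F(\Sigma)$, for all but five kinds of surfaces. One of these is the once-punctured torus, whose flip-graph is a tree. For two others, the cylinders without punctures and the $2$-punctured disks, they show that the growth is at most polynomial. They leave open the case of the $4$-punctured sphere and that of the \emph{one-holed tori} ($g=b=1$, $p=0$, and $n$ arbitrary). Our first theorem completes the classification.

\begin{thm}\label{T1}
The growth of $\Delta_k(\Sigma)$ is exponential unless $\Sigma$ is the once-punctured torus, a cylinder without punctures, or a $2$-punctured disk. In these three cases, it is at most polynomial.
\end{thm}

In the two new cases, we obtain $\Delta_k(\Sigma)$ up to a polynomial factor. Let $\psi=1.4655\ldots$ be the real root of $x^3=x^2+1$ and let
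$$
\lambda=(4+\sqrt6)^{1/4}=1.5936\ldots
$$

\begin{thm}\label{T2}
If $\Sigma$ is a one-holed torus, with any number of marked points on its boundary, then $\Delta_k(\Sigma)=\psi^{k+O(\log k)}$.
\end{thm}

\begin{thm}\label{T3}
If $\Sigma$ is the $4$-punctured sphere, then $\Delta_k(\Sigma)=\lambda^{k+O(\log k)}$.
\end{thm}

Theorem \ref{T1} follows from these two statements and the results of \cite{PP} just recalled. Note that $\psi$ and $\lambda$ are less than $2$. Hence, the lower bound from \cite{PP} does not extend to these surfaces, and $\psi$ and $\lambda$ are the only growth rates strictly between $1$ and $2$.

For general surfaces, the explicit bounds in \cite{PP} place the base of the exponential between $2$ and the number of arcs in a triangulation. We show that it is of order $g+p+b$, however large $n$ is.

\begin{thm}\label{T4}
For every surface $\Sigma$,
$$
\psi g+p+b-3\leq\liminf_{k\to\infty}\Delta_k(\Sigma)^{1/k}\leq\limsup_{k\to\infty}\Delta_k(\Sigma)^{1/k}\leq3g+\frac32p+2b-3.
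$$
\end{thm}

In the polynomial cases, it is $n$ that governs the growth. The degree of the bound given in \cite{PP} for cylinders is $2(4n)^{n-2}-2$. The true order of the degree is $n$.

\begin{thm}\label{T5}
There is an absolute constant $A$ with the following property. If $\Sigma$ is a cylinder without punctures or a $2$-punctured disk, and if $n\geq4$, then for all large enough $k$,
$$
\binom{k}{n-4}\leq\Delta_k(\Sigma)\leq k^{An}.
$$
\end{thm}

Theorems \ref{T2} and \ref{T3} are proven in Sections \ref{S3} and \ref{S4} by describing the geodesics in terms of the Farey tessellation. Theorems \ref{T4} and \ref{T5} are proven in Sections \ref{S5} and \ref{S6}. For the exponential surfaces not covered by Theorems \ref{T2} and \ref{T3}, we do not obtain the exact growth rate, nor do we prove that $\Delta_k(\Sigma)^{1/k}$ converges.

\section{Flip-graphs, contractions, and projections}\label{S2}

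We use the conventions of \cite{PP}, and the numbering of the first arXiv version of that article. Arcs are considered up to homotopy, and $d$ is the distance in whichever graph is under discussion. A triangulation of $\Sigma$ has
$$
\kappa=6g+3p+3b+2n-6
$$
arcs, including the $n$ boundary arcs. Let $\Sigma^\star$ be the surface obtained from $\Sigma$ by keeping only one marked point on each boundary curve. Its triangulations have $\kappa^\star=6g+3p+4b-6$ interior arcs. If $\Sigma$ is a cylinder without punctures, then $\F(\Sigma^\star)$ is a bi-infinite path.

Flip-graphs are connected. A subgraph is \emph{strongly convex} when it contains every geodesic between two of its vertices. The following is due to Disarlo and Parlier \cite[Theorem 1.1]{DP}.

\begin{thm}\label{convex}
The triangulations that contain a given set of disjoint arcs induce a strongly convex subgraph of $\F(\Sigma)$. This subgraph is the cartesian product of the flip-graphs of the surfaces obtained by cutting along these arcs.
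\end{thm}

In particular, $\F(\Sigma^\star)$ is a strongly convex subgraph of $\F(\Sigma)$ \cite[Lemma 3.1]{PP}, and therefore $\Delta_k(\Sigma)\geq\Delta_k(\Sigma^\star)$.

In the other direction, we use the contractions introduced in \cite{Po}. If a boundary arc $\alpha$ is not a loop, then shrinking it to a point and identifying the other two sides of the incident triangle turns a triangulation $T$ into a triangulation $T/\alpha$ of a surface with one less marked point. Flipping a side of that triangle does not change $T/\alpha$. The other flips in $T$ become pairwise distinct flips in $T/\alpha$ \cite[Section 2]{PP}. Moreover, if $x$ is a vertex of $\alpha$, then
\begin{equation}\label{contraction}
d(T,T')\leq d(T/\alpha,T'/\alpha)+\deg_T(x)+\deg_{T'}(x)-4,
\end{equation}
where a loop counts twice in the degree \cite[Lemma 4.2 and proof of Theorem 4.3]{PP}. We combine this with an averaging argument, as is done for diameters in \cite{PP17}.

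\begin{lem}\label{projection}
There is an integer $K_0\geq0$ depending only on $g$, $p$, and $b$ such that the following holds with $K=4n+K_0$. For any two triangulations $T$ and $T'$ of $\Sigma$, there is a map $\rho:\F(\Sigma)\to\F(\Sigma^\star)$ such that
\begin{itemize}
\item[(i)] adjacent vertices have adjacent or equal images,
\item[(ii)] for every $U$, the map $\rho$ is injective on the neighbors of $U$ whose image is not $\rho(U)$, and
\item[(iii)] $d(T,T')\leq d(\rho(T),\rho(T'))+K$.
\end{itemize}
\end{lem}
\begin{proof}
Any composition of $n-b$ contractions satisfies (i) and (ii). The degrees of all marked points in $T$ and $T'$ sum to $4\kappa$, and at least $n-b$ marked points are vertices of boundary arcs that are not loops. If $n$ exceeds a threshold that depends only on $g$, $p$, and $b$, then $4\kappa<9(n-b)$. One of these points $x$ then satisfies $\deg_T(x)+\deg_{T'}(x)\leq8$, and by (\ref{contraction}), contracting a boundary arc at $x$ decreases the distance by at most $4$. Repeat this until $n$ reaches the threshold. By (\ref{contraction}), the remaining contractions decrease the distance by a bounded amount.
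\end{proof}

Consider any map $\rho$ from $\F(\Sigma)$ to a graph, and assume that it satisfies (i) and (iii) for some $T$, $T'$, and $K$. Let $f(U)=d(\rho(T),\rho(U))$. We call a flip from $U$ to $U'$ \emph{direct} when $f(U')=f(U)+1$.

\begin{lem}\label{direct}
Along any geodesic from $T$ to $T'$, all but at most $K$ flips are direct. A path made of direct flips is sent by $\rho$ to a geodesic of the same length.
\end{lem}
\begin{proof}
Each flip changes $f$ by at most $1$, and $f(T')-f(T)\geq d(T,T')-K$. This proves the first assertion. The second follows from the triangle inequality.
\end{proof}

Finally, let us fix the terminology for the Farey tessellation. A \emph{slope} is a primitive vector of $\Z^2$ up to sign. Two slopes form a \emph{Farey edge} when they are a basis of $\Z^2$, and three slopes form a \emph{Farey triangle} when any two of them form an edge. The triangles are the vertices of a trivalent tree, the \emph{Farey tree}, in which two triangles are adjacent when they share an edge. A \emph{strip} is the sequence of triangles along a geodesic of that tree. If a triangle is entered through one edge and left through another, then the common vertex of these two edges is called its \emph{pivot}.

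\section{The one-holed torus}\label{S3}

In this section, $\Sigma$ is a one-holed torus. We begin with a model of $\F(\Sigma^\star)$. The triangulations of $\Sigma^\star$ are also described in terms of those of the once-punctured torus by Copher \cite{Co}, for a different purpose. We say that a real number $\theta$ is a \emph{lift} of a slope when $(\cos\theta,\sin\theta)$ is parallel to that slope.

\begin{prop}\label{model}
The vertices of $\F(\Sigma^\star)$ are the pairs $(t,\theta)$, where $t$ is a Farey triangle and $\theta$ is a lift of a vertex of $t$. There are two kinds of flips:
\begin{itemize}
\item[(i)] \emph{vertical} flips between $(t,\theta)$ and $(t,\theta')$, where $\theta$ and $\theta'$ are consecutive among the lifts of the vertices of $t$, and
\item[(ii)] \emph{horizontal} flips between $(t,\theta)$ and $(t',\theta)$, where $t$ and $t'$ are adjacent.
\end{itemize}
\end{prop}
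\begin{proof}
Replace the origin of $\R^2/\Z^2$ by its circle of directions $\R/2\pi\Z$, glue a collar $(\R/2\pi\Z)\times[0,1]$ along level $0$, and mark the point $(0,1)$. The result is $\Sigma^\star$. Given a lift $\theta$ of a slope, the closed straight segment with that slope has its ends at the directions $\theta$ and $\theta+\pi$. Extend it to an arc $\gamma_\theta$ using the images of the straight segments of $\R\times[0,1]$ that join $(\theta,0)$ and $(\theta+\pi,0)$ to $(0,1)$.

These arcs are pairwise distinct interior arcs. Indeed, the homology class of $\gamma_\theta$ is its slope. Further, the half-turn of the torus extends to a homeomorphism that fixes the boundary and sends $\gamma_\theta$ to $\gamma_{\theta+\pi}$. Its square acts on the free group $\pi_1(\Sigma^\star)$ as the conjugation by the boundary loop. If $\gamma_{\theta+j\pi}=\gamma_\theta$, then $\gamma_\theta$ commutes with the $j$-th power of that loop. As the loop is non-trivial and null-homologous while $\gamma_\theta$ is not null-homologous, this forces $j=0$.

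Given $(t,\theta)$, let $\theta=\theta_0<\theta_1<\theta_2<\theta_3=\theta+\pi$ be consecutive lifts of the vertices of $t$. The ends of the four arcs $\gamma_{\theta_i}$ are attached along $[\theta,\theta+2\pi]$. Hence, these arcs are disjoint once the parallel copies $\gamma_{\theta_0}$ and $\gamma_{\theta_3}$ have been pushed apart, and they form a triangulation. Distinct pairs $(t,\theta)$ give distinct triangulations, and pairs related as in (i) or (ii) share three interior arcs. This provides four neighbors for each pair. Since $\F(\Sigma^\star)$ is connected and its degrees are at most four, there are no other vertices or edges.
\end{proof}

Consider two adjacent triangles $t$ and $t'$. The lifts of the two vertices of their common edge cut $\R$ into intervals. Each interval contains exactly one lift of the third vertex of either $t$ or $t'$, and the two possibilities alternate.

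\begin{lem}\label{backtrack}
If the horizontal flips of a path in $\F(\Sigma^\star)$ do not follow a strip, then there is a strictly shorter path with the same ends and exactly two fewer horizontal flips.
\end{lem}
\begin{proof}
The path goes from some $(t,\theta)$ to $(t',\theta)$, then vertically to $(t',\theta')$, and then back to $(t,\theta')$. By the alternation, going vertically from $\theta$ to $\theta'$ takes at most one more flip in $t$ than in $t'$. Doing so saves two horizontal flips.
\end{proof}

A geodesic therefore follows a strip $t_0,\ldots,t_m$ that only depends on its ends. It is described by the signed numbers $v_0,\ldots,v_m$ of its vertical flips in these triangles, and its length is $m+\sum|v_j|$. Let us call \emph{crossing} $j$ the horizontal flip from $(t_{j-1},\theta)$ to $(t_j,\theta)$. This crossing is \emph{positive} if the interval immediately above $\theta$ contains a lift of the third vertex of $t_{j-1}$, and \emph{negative} otherwise. Thus, the positive crossings of a Farey edge are at the lifts of one of its vertices and the negative crossings are at the lifts of the other.

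Moving crossing $j$ to the nearest available lift above or below it changes its sign. It also adds to $(v_{j-1},v_j)$ the vector
\begin{equation}\label{shift}
\begin{array}{ll}
(2,-1)\mbox{ or }(-1,2)&\mbox{if the crossing was positive,}\\
(1,-2)\mbox{ or }(-2,1)&\mbox{if the crossing was negative.}
\end{array}
\end{equation}
In addition, one can subtract $3$ from any $v_i$ and add $3$ to any $v_j$, by translating the crossings in between by $\pm\pi$. This changes neither the ends of the path nor the signs of its crossings. A similar transfer of central elements is used for the standard Cayley graph of the braid group $B_3$ in \cite{Sa}.

\begin{lem}\label{rules}
The following hold along any geodesic in $\F(\Sigma^\star)$.
\begin{itemize}
\item[(i)] For all $j$, $v_{j-1}v_j\geq0$.
\item[(ii)] If crossing $j$ has sign $\varepsilon$, then $\varepsilon v_{j-1}\geq-1$ and $\varepsilon v_j\geq-1$.
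\item[(iii)] If $\varepsilon v_i\geq3$ for some $i$ and some sign $\varepsilon$, then $\varepsilon v_j\geq0$ for all $j$, and all the crossings have sign $\varepsilon$.
\end{itemize}
\end{lem}
\begin{proof}
If (i) or (ii) fails, then one of the two moves (\ref{shift}) decreases $|v_{j-1}|+|v_j|$. For (iii), assume by symmetry that $v_i\geq3$. If $v_j<0$, then transferring $3$ from $v_i$ to $v_j$ shortens the path. Hence, every $v_j$ is non-negative. If crossing $j$ is negative, then $j\neq i$ by (ii), and the same transfer results in a geodesic that violates (ii).
\end{proof}

\begin{lem}\label{torusupper}
For all $k$, $\Delta_k(\Sigma^\star)\leq13\psi^k$.
\end{lem}
\begin{proof}
Let $z=1/\psi$, so that $z+z^3=1$. Fix two vertices at distance $k$ and the corresponding strip $t_0,\ldots,t_m$. We can assume that $m\geq1$.

First consider the geodesics such that some $v_i$ is at least $3$. By Lemma \ref{rules}(iii), the numbers $v_j$ are non-negative and their residues modulo $3$ are prescribed. Their sum is $k-m$. Hence, there are at most $\binom{m+q}{q}$ such geodesics, for some $q$ with $m+3q\leq k$. Since $\binom{m+q}{q}z^mz^{3q}\leq(z+z^3)^{m+q}=1$, this number is at most $\psi^k$. The same bound holds for the geodesics such that some $v_i$ is at most $-3$.

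Now consider the geodesics such that $|v_j|\leq2$ for all $j$. Extend the strip by a triangle $t_{m+1}$, so that $t_1$ to $t_m$ all have a pivot. In $t_j$, denote by $P$ the pivot, by $O$ the other vertex of the entry edge, and by $N$ the other vertex of the exit edge. Let $\tau_j=1$ if their lifts occur in the cyclic order $P$, $O$, $N$ along $\R$, and $\tau_j=-1$ otherwise. The crossings into and out of $t_j$ have sign $\tau_j$ when they are at $P$, and sign $-\tau_j$ otherwise. In particular, $\tau_{j+1}=\tau_j$ if $t_{j+1}$ has the same pivot as $t_j$, and $\tau_{j+1}=-\tau_j$ if its pivot is $N$.

The \emph{state} of a geodesic at $t_j$ consists of the vertex ($P$ or $O$) at which it enters $t_j$, and of the sign ($+$, $0$, or $-$) of $\tau_jv_{j-1}$. Define
$$
\phi(P,0)=\phi(P,-)=\phi(O,0)=1,\qquad\phi(P,+)=\phi(O,-)=z,\qquad\phi(O,+)=z^2.
$$
The entry and exit vertices determine $\tau_jv_j$ modulo $3$, and Lemma \ref{rules}(ii) excludes $\tau_jv_j=2$. This leaves five ways to pass through $t_j$. They are listed below, each with the state at $t_{j+1}$ and the product of $z^{1+|v_j|}$ by the value of $\phi$ at that state.
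$$
\begin{array}{cc|r|cc|cc}
\mbox{entry}&\mbox{exit}&\tau_jv_j&\multicolumn{2}{c|}{\mbox{same pivot}}&\multicolumn{2}{c}{\mbox{new pivot}}\\\hline
P&P&0&(P,0)&z&(O,0)&z\\
P&N&-1&(O,-)&z^3&(P,+)&z^3\\
O&P&-1&(P,-)&z^2&(O,+)&z^4\\
O&N&1&(O,+)&z^4&(P,-)&z^2\\
O&N&-2&(O,-)&z^4&(P,+)&z^4
\end{array}
$$

For each state at $t_j$, sum these products over the rows permitted by Lemma \ref{rules}(i). In either column, the sum is $z$ for $(P,+)$ and $z+z^3=1$ for $(P,0)$ and $(P,-)$. It is at most $z^2$ for $(O,+)$, at most $z^2+z^4=z$ for $(O,-)$, and it is $z^2+2z^4<1$ for $(O,0)$. In all cases, the sum is at most the value of $\phi$ at the state. By induction, once $v_0$ is fixed,
$$
\sum\phi(\mbox{state at }t_m)\prod_{j=1}^{m-1}z^{1+|v_j|}\leq1,
$$
where the sum ranges over the geodesics under consideration. Each term is at least $z^{k+2}$ and there are five possible values of $v_0$. Altogether, the number of geodesics is at most $(2+5\psi^2)\psi^k\leq13\psi^k$.
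\end{proof}

\begin{lem}\label{toruslower}
For all positive $k$, $\Delta_k(\Sigma^\star)\geq\psi^{k-2}/k$.
\end{lem}
\begin{proof}
Let $t_0,\ldots,t_m$ be a strip whose triangles share a vertex and let $\theta$ be a lift of that vertex. The crossings at $\theta$ all have the same sign, and we orient the strip so that they are positive. Consider a path from $(t_0,\theta)$ to $(t_m,\theta+q\pi)$ along this strip, where $q\geq0$. According to (\ref{shift}), the sum of the $v_j$ is $3q$ plus the number of negative crossings. Hence, the length of the path is at least $m+3q$. Equality is reached whenever the $v_j$ are non-negative multiples of $3$ that sum to $3q$. By Lemma \ref{backtrack}, these $\binom{m+q}{q}$ paths are geodesics.

Therefore, $\Delta_k(\Sigma^\star)\geq\binom{k-2q}{q}$ when $0\leq q\leq k/3$. The sum $N_k$ of these binomial coefficients counts the compositions of $k$ with parts $1$ and $3$. It satisfies $N_0=N_1=N_2=1$ and $N_k=N_{k-1}+N_{k-3}$, so that $N_k\geq\psi^{k-2}$. As this sum has at most $k$ terms, the lemma follows.
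\end{proof}

We can now allow any number of marked points on the boundary.

\begin{proof}[Proof of Theorem \ref{T2}]
The lower bound follows from Lemma \ref{toruslower}, because $\Delta_k(\Sigma)\geq\Delta_k(\Sigma^\star)$. For the upper bound, consider $T$ and $T'$ at distance $k$, and let $\rho$ and $K$ be as in Lemma \ref{projection}. The image of a geodesic from $T$ to $T'$ is a path whose length exceeds the distance of its ends by at most $K$. Lemma \ref{backtrack} can be applied to it at most $K$ times, so the triangles it visits are within distance $K$ of the strip between $\rho(T)$ and $\rho(T')$. There are $O(k)$ such triangles. By Lemma \ref{backtrack} again, vertical paths that do not turn back are geodesics, so each triangle carries at most $2k+1$ vertices within distance $k$ of $\rho(T)$. Hence, all these images lie in one set of $O(k^2)$ vertices.

By Lemma \ref{direct}, removing the flips that are not direct cuts a geodesic from $T$ to $T'$ into at most $K+1$ subpaths, whose images are geodesics of total length at most $k$. By Lemma \ref{projection}(ii), the geodesic is determined by these images and by the removed flips. There are polynomially many choices for the removed flips and for the ends of the images. By Lemma \ref{torusupper}, there are then at most $13^{K+1}\psi^k$ choices for the images.
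\end{proof}

\section{The $4$-punctured sphere}\label{S4}

In this section, $\Sigma$ is the quotient of $\R^2$ by the group generated by the half-turns about the points of $\Z^2$. Its four punctures are the elements of $(\Z/2\Z)^2$. The description of its triangulations in terms of slopes is due, in the tagged setting, to Barnard, Meehan, Reading, and Viel \cite{BMRV}. We derive it again together with the flips.

For a slope $s$ and a puncture $x$, let $\sigma(s,x)$ be the straight arc of slope $s$ from $x$ to $x+s$. There are two straight arcs of each slope. Let $\ell(s,x)$ be the loop based at $x$ that encloses $\sigma(s,x)$. A Farey triangle $t$ gives rise to the following triangulations:
\begin{itemize}
\item $A(t)$, made of the six straight arcs whose slopes are in $t$, and
\item $G(t,x)$, made of the arcs $\sigma(s,x)$ and $\ell(s,x)$ with $s$ in $t$.
\end{itemize}

Now consider a Farey edge $e=\{s,s'\}$ and let $s^-$ and $s^+$ be the third vertices of the two triangles that contain it. The arcs $\sigma(s^-,x)$ and $\sigma(s^+,x)$ both join $x$ to $y=x+s+s'$, and they cut $\Sigma$ into two once-punctured bigons. Each bigon has three triangulations, so nine triangulations of $\Sigma$ contain both arcs. Up to exchanging $s$ with $s'$ and $x$ with $y$, they are
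\begin{itemize}
\item $B(e,x)=B(e,y)$, which has no loop,
\item $C(e,s,x)$, whose only loop is $\ell(s,x)$,
\item $D(e,s,x)=D(e,s,y)$, whose loops are $\ell(s,x)$ and $\ell(s,y)$, and
\item $E(e,x)$, whose loops are $\ell(s,x)$ and $\ell(s',x)$.
\end{itemize}

When a slope $s$ is given, we denote by $e_i=\{s,s_i\}$, where $i$ ranges over $\Z$, the Farey edges at $s$ in their natural order.

\begin{prop}\label{spheremodel}
These are all the triangulations of $\Sigma$. The flips connect
\begin{itemize}
\item[(i)] $A(t)$ to $B(e,x)$, and $G(t,x)$ to $E(e,x)$, when $e$ is an edge of $t$,
\item[(ii)] $C(e,s,x)$ to each of $B(e,x)$, $D(e,s,x)$, and $E(e,x)$,
\item[(iii)] $C(e_i,s,x)$ to $C(e_{i+1},s,x)$, and $D(e_i,s,x)$ to $D(e_{i+2},s,x)$.
\end{itemize}
\end{prop}
\begin{proof}
The flips (i) are those of $\sigma(s^-,x)$ or $\sigma(s^+,x)$ in $B(e,x)$ and $E(e,x)$. The flips (ii) take place within a bigon. For (iii), note that $C(e_i,s,x)$ consists of the two straight arcs of slope $s$, the loop $\ell(s,x)$, and the arcs $\sigma(s_j,x)$ with $|j-i|\leq1$. Replacing $\sigma(s_i,x)$ by $\ell(s,x+s_{i+1})$ gives $D(e_i,s,x)$. As $s_{i+1}$ and $s_{i+3}$ agree modulo $2$, both pairs in (iii) share five arcs.

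The list provides $6$, $6$, $5$, $4$, $4$, and $3$ neighbors for the types $A$, $B$, $C$, $D$, $E$, and $G$. These are their numbers of flippable arcs, since each loop encloses an arc that cannot be flipped. The proposition follows because $\F(\Sigma)$ is connected.
\end{proof}

Let $\Q$ be the graph obtained by forgetting the punctures in these labels, and by identifying $A$ with $G$ and $B$ with $E$. Its nodes are the Farey triangles $t$, the Farey edges $e$, and the symbols $C(e,s)$ and $D(e,s)$. Its edges are the images of the flips. Denote by $\rho:\F(\Sigma)\to\Q$ the quotient map. By Proposition \ref{spheremodel}, a path in $\Q$ can be lifted starting from any triangulation above its first node. The fibers of $\rho$ are finite and fall into finitely many orbits under $\mathrm{GL}_2(\Z)$, so their diameters are at most some constant $K$. Hence, for all $T$ and $T'$,
\begin{equation}\label{quotient}
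d(\rho(T),\rho(T'))\leq d(T,T')\leq d(\rho(T),\rho(T'))+K.
\end{equation}

We count the lifts of a path between two Farey edges of $\Q$ with a $2\times2$ matrix whose rows and columns are indexed by the types $B$ and $E$. An entry is the number of lifts that start at a given triangulation of the row type and end at any triangulation of the column type. Concatenating paths multiplies their matrices. Denote
$$
M=\begin{pmatrix}2&0\\0&1\end{pmatrix}\quad\mbox{and}\quad N=\begin{pmatrix}2&2\\1&1\end{pmatrix}.
$$

Cut a geodesic of $\Q$ between two Farey edges at every Farey edge it visits. A piece is either a path $e,t,e'$, whose matrix is $M$, or an \emph{excursion} from some $e_i$ to some $e_{i\pm a}$ through nodes of the form $C(\cdot,s)$ and $D(\cdot,s)$. The matrix of an excursion is $2^hN$, where $h$ is its number of steps from a $D$-node to a $C$-node. An excursion with $a\leq1$ is not a geodesic, so assume that $a\geq2$. If the excursion avoids the $D$-nodes, then its length is at least $a+2$, with equality for exactly one excursion. Otherwise, its length is at least $4+\lceil a/2\rceil$. Equality then holds for one excursion if $a$ is even and for two if $a$ is odd, and these have $h=1$.

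We call the passage from $e_i$ to $e_{i\pm a}$ around $s$ a \emph{fan} of \emph{size} $a$ and \emph{pivot} $s$. It sweeps $a$ Farey triangles. Its \emph{cost} is $c(a)$, where $c(0)=0$, $c(1)=2$, and
$$
c(a)=\min\{a+2,\,4+\lceil a/2\rceil\}\quad\mbox{when }a\geq2.
$$
The function $c$ is non-decreasing, and for positive $a$ and $a'$, we have $c(a+a')<c(a)+c(a')$ unless $a=a'=1$.

A \emph{chain} is a sequence of fans, each starting where the previous one ends. It is \emph{optimal} if its total cost is the distance of its ends in $\Q$, and \emph{reduced} if consecutive fans have distinct pivots. In an optimal chain, consecutive fans with the same pivot can only be two fans of size $1$ that together form a fan of size $2$. Merging such pairs, we obtain that the lifts of all the geodesics of $\Q$ between two Farey edges are counted by the matrix
\begin{equation}\label{chains}
\sum W_{a_1}W_{a_2}\cdots W_{a_l},
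\end{equation}
where the sum is over the optimal reduced chains between these edges, $a_1$ to $a_l$ are the sizes of the fans, and $W_a$ is given in the table below. In particular,
$$
W_2=M^2+N=\begin{pmatrix}6&2\\1&2\end{pmatrix},
$$
whose largest eigenvalue is $4+\sqrt6=\lambda^4$.

Conjugation by $\mathrm{diag}(1,\sqrt2)$ makes $M$ and $N$ symmetric. Let $\|\cdot\|$ be the Euclidean operator norm after that conjugation, so that $\|W_a\|$ is the largest eigenvalue of $W_a$. Denote
$$
\delta(a)=c(a)-c(a-1)\quad\mbox{and}\quad\omega_a=\|W_a\|\lambda^{-c(a)}.
$$
The last row of the table follows from $1.5936<\lambda<1.5937$.
$$
\begin{array}{c|ccccccc}
a&1&2&3&4&5&\mbox{even}\geq6&\mbox{odd}\geq7\\\hline
c(a)&2&4&5&6&7&\geq7&\geq8\\
\delta(a)&2&2&1&1&1&0&1\\
W_a&M&M^2+N&N&3N&5N&2N&4N\\
\|W_a\|&2&\lambda^4&3&9&15&6&12\\
\omega_a\leq&0.79&1&0.3&0.55&0.575&0.23&0.29
\end{array}
$$

Our goal is to show that the sum of the products $\omega_{a_1}\cdots\omega_{a_l}$ over the optimal reduced chains is bounded. We say that two consecutive fans of a reduced chain form a \emph{fold} when they lie on the same side of their common edge $f_1$. They then share a triangle, which the first fan enters through an edge $f_0$ and the second leaves through the remaining edge $f_2$. \emph{Unfolding} replaces these fans, of sizes $a$ and $a'$, by three fans of sizes $a-1$, $1$, and $a'-1$, the middle one going from $f_0$ to $f_2$. Fans of size $0$ are omitted. This changes the cost by $2-\delta(a)-\delta(a')$.

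\begin{lem}\label{folds}
The following hold in an optimal reduced chain.
\begin{itemize}
\item[(i)] If two fans of sizes $a$ and $a'$ form a fold, then $\delta(a)+\delta(a')\leq2$.
\item[(ii)] If a fan of size $1$ forms a fold with one of its neighbors, then its other neighbor, if there is one, has size $1$ and does not form a fold with it.
\end{itemize}
\end{lem}
\begin{proof}
Assertion (i) holds because unfolding cannot decrease the cost. For (ii), assume by symmetry that the fan of size $1$ goes from $f_1$ to $f_2$. As $\delta(1)=2$, unfolding results in an optimal chain. The pivot of the next fan is not the common vertex of $f_1$ and $f_2$, so it is the common vertex of $f_0$ and $f_2$. This is also the pivot of the new middle fan. By optimality, these two fans together form a fan of size $2$, which proves (ii).
\end{proof}

By (ii), a fan of size $1$ does not belong to two folds. If the shared triangle of each fold is counted once, then the triangles swept by the chain are each entered and left through different edges, and consecutive triangles are distinct. They therefore form the strip between the ends of the chain. Encode that strip by a word $u$ in the letters $L$ and $R$, according to whether the pivot of each triangle is on the left or on the right. A \emph{run} of $u$ is a maximal factor made of equal letters. If $X$ is one of the two letters, then $\bar X$ denotes the other.

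A triangle that is not shared by a fold is swept around its pivot. The shared triangle of a fold is swept around its other two vertices, which are both on the opposite side. Accordingly, we say that its letter $X$ is \emph{folded} and we replace it by $\bar X|\bar X$. This turns $u$ into a \emph{string} of letters and bars, which determines the chain. The fans correspond to the \emph{blocks} of the string, that is, to its maximal factors made of equal letters and no bar. The folds correspond to the bars.

\begin{lem}\label{runs}
In an optimal reduced chain, a folded letter belongs to a run of length at most $2$.
\end{lem}
\begin{proof}
If a folded letter is next to an equal letter of $u$, then one of the blocks at its bar has size at most $2$. Unfolding it preserves the cost, and so does merging the fans with equal pivots afterwards. Hence, if a run of length at least $3$ contains a folded letter, we can assume that it contains only one. If that letter is inside the run, then both blocks at its bar have size $1$, against Lemma \ref{folds}(i). If it is at an end of the run, then a block of size $1$ lies between its bar and a block of size at least $2$, against Lemma \ref{folds}(ii).
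\end{proof}

Call a string \emph{admissible} if it satisfies the conclusions of Lemmas \ref{folds} and \ref{runs}. Its \emph{weight} is the product of the numbers $\omega_a$ over the sizes $a$ of its blocks.

\begin{lem}\label{weight}
The admissible strings obtained from any given word have total weight at most $2$.
\end{lem}
\begin{proof}
We also consider strings that begin with a bar, and we do not impose Lemma \ref{folds}(i) at that bar. For a word $u$ with first letter $X$ and for $j$ in $\{0,1,2\}$, define the following total weights of admissible strings.
\begin{itemize}
\item $Z(u)$ counts the strings in which the first letter is not folded.
\item $Y_j(u)$ counts those obtained by not folding the first letter and writing $|X$ in front of the result.
\item $V_j(u)$ counts those obtained by folding the first letter and then erasing the letter in front of its bar.
\end{itemize}
In $Y_j$ and $V_j$, we require that the size $a$ of the first block satisfies $\delta(a)\leq j$. Both are therefore non-decreasing in $j$. For the empty word, set $Z=1$, $Y_2=\omega_1$, and $Y_0=Y_1=V_j=0$. The total weight in the lemma is at most $Z+\omega_1V_0$. Hence, it suffices to prove that every word satisfies
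\begin{equation}\label{hyp}
Y_0,V_0\leq0.23,\quad V_2\leq1,\quad Z+0.3V_1+0.63Y_0\leq1,\quad Z+V_1\leq1.5.
\end{equation}
This is true of the empty word, and we proceed by induction on the number of runs.

Write $u=X^ru'$, where $X^r$ is the first run, and use primes for the quantities attached to $u'$. Denote
$$
H_a=\omega_aZ'+\omega_{a+1}V'_{2-\delta(a+1)}.
$$
With brackets standing for indicators, and recalling that $\omega_2=1$, we have
\begin{align*}
Z&\leq H_r+[r=2]\,\omega_1^2Y_0',\\
Y_j&\leq[\delta(r+1)\leq j]\,\omega_{r+1}Z'+[\delta(r+2)\leq j]\,\omega_{r+2}V'_{2-\delta(r+2)}\leq H_{r+1},\\
V_j&\leq[r=1]\bigl(Y_j'+[j=2]\,\omega_1^2V_0'\bigr)+[r=2][j=2]\bigl(\omega_1^2Z'+Y_0'\bigr).
\end{align*}
Indeed, if no letter of $X^r$ is folded, then this run lies in one block. That block either ends with the run or absorbs the left half of the folded first letter of $u'$. This accounts for $H_r$ and for the bound on $Y_j$. If $r=2$ and only the second letter is folded, then the string begins with $X\bar X|\bar X$, and the block after the bar has $\delta=0$. This gives the additional term in $Z$, and by Lemma \ref{folds}(ii) it does not contribute to $Y_j$. When $r=1$, the strings counted by $V_j$ are those counted by $Y_j'$, if the first letter of $u'$ is not folded, and otherwise they begin with $|\bar XX|X$. When $r=2$, they begin either with $|\bar XX$, where the second block has size $1$ by Lemma \ref{folds}(ii), or with $|\bar X\bar X|\bar X$. By Lemma \ref{runs}, there are no other cases.

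Only one of $r+1$ and $r+2$ is even. Hence, $Y_0\leq0.23$, and $Y_0=0$ unless $r\geq4$. Likewise, $V_0\leq Y_0'\leq0.23$, and $V_0=0$ unless $r=1$. Further note that $\omega_1^2\leq0.63$. By (\ref{hyp}) for $u'$,
\begin{align*}
H_2&\leq Z'+0.3V_1'\leq1-0.63Y_0',\\
H_3&\leq0.3(Z'+V_1')+0.25V_1'\leq0.7,\\
H_4&\leq0.55(Z'+V_1')+0.025V_1'\leq0.85,
\end{align*}
and $H_a\leq0.575+0.23\leq0.81$ when $a\geq5$. As a consequence, coordinatewise,
\begin{equation}\label{pairs}
(Z,Y_2)\leq\left\{
\begin{array}{ll}
(1,\,0.7)&\mbox{if }r=2,\\
(0.7,\,0.85)&\mbox{if }r=3,\\
(0.85,\,0.81)&\mbox{if }r\geq4.
\end{array}\right.
\end{equation}

If $r\geq2$, then $V_1=0$ and $V_2\leq0.63+0.23$. Since $0.85+0.63\cdot0.23<1$, (\ref{hyp}) follows from (\ref{pairs}). Now assume that $r=1$. In that case, $Y_0=0$ and
$$
Z\leq0.79Z'+V_0',\qquad V_1\leq Y_1',\qquad V_2\leq Y_2'+0.63V_0'.
$$
If $u'$ is empty, then (\ref{hyp}) is immediate. If the first run of $u'$ has length at least $2$, then $V_0'=0$. Each of the three bounds (\ref{pairs}) for $u'$ gives $0.79Z'+0.3Y_2'\leq1$, $0.79Z'+Y_2'\leq1.5$, and $Y_2'\leq1$, as required.

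There remains the case when $u'=\bar Xu''$ begins with a run of length $1$. Then $V_1\leq Y_1'\leq\omega_3V_1''\leq0.3$ and $V_0'\leq Y_0''$. As $V_0''$ and $Y_0''$ are not both positive,
$$
Z\leq0.79^2Z''+0.79V_0''+Y_0''\leq0.86.
$$
This proves the last two inequalities of (\ref{hyp}). Finally, $V_2\leq Z''+0.3V_1''+0.63Y_0''\leq1$, which completes the induction.
\end{proof}

By Lemmas \ref{folds} to \ref{weight}, the norm of the matrix (\ref{chains}) is at most $2\lambda^j$, where $j$ is the distance in $\Q$ of the two Farey edges. We are now ready to count the geodesics of $\F(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{T3}]
For the lower bound, consider two Farey edges whose word is $LLRRLL\cdots$, with $l$ runs of length $2$. In any string obtained from that word, all the blocks have size at most $4$, and each bar is next to a block of size at most $2$. By Lemma \ref{folds}(i), no letter is folded. Hence, the only optimal reduced chain consists of $l$ fans of size $2$. The two edges are at distance $4l$ in $\Q$, and (\ref{chains}) is equal to $W_2^l$. By (\ref{quotient}), the lifts counted by that matrix are geodesics of $\F(\Sigma)$. The eigenvector of $W_2$ for $\lambda^4$ is $(1,\sqrt6/2-1)$, so the first row of $W_2^l$ sums to at least $\lambda^{4l}$. There are six triangulations above a Farey edge, and therefore $\Delta_{4l}(\Sigma)\geq\lambda^{4l}/6$. The degrees of $\F(\Sigma)$ being at most $6$, we have $\Delta_{k+1}(\Sigma)\leq6\Delta_k(\Sigma)$. It follows that $\Delta_k(\Sigma)\geq\lambda^k/6^4$ for all $k$.

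For the upper bound, consider $T$ and $T'$ at distance $k$. We first claim that the geodesics between them visit $O(k)$ triangulations altogether. The triangle or edge in the label of a triangulation places it at a vertex of the Farey tree or at the midpoint of one of its edges. A flip moves that position by at most $2$. Moreover, two triangulations whose positions are at bounded distance are at bounded distance in $\F(\Sigma)$. Let $S$ be the segment between the positions of $T$ and $T'$. If a geodesic visits a position outside of $S$, then it passes within distance $2$ of the nearest point of $S$ both before and after that visit. The subpath in between has bounded length. Hence, the positions stay within bounded distance of $S$, which proves the claim.

By (\ref{quotient}) and Lemma \ref{direct}, a geodesic from $T$ to $T'$ consists of at most $K$ single flips and at most $K+1$ lifts of geodesics of $\Q$. Cut each of these lifts at its first and last visits to a Farey edge, if there are any, and at the adjacent triangulations. We obtain a bounded number of pieces, of three kinds: single flips, lifts of geodesics of $\Q$ between two Farey edges, and geodesics whose images avoid the Farey edges. By the claim, there are polynomially many choices for the ends of all the pieces.

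Given these ends, there are $O(\lambda^j)$ choices for a piece of the second kind of length $j$. A piece of the third kind is either a single triangulation or made of triangulations of types $C$ and $D$ with the same slope $s$. These all contain the two straight arcs of slope $s$. The piece is then a geodesic in the flip-graph of a cylinder without punctures and with two marked points on each boundary curve, and there are polynomially many choices for it by \cite[Theorem 1.2]{PP}. Hence, $\Delta_k(\Sigma)$ is at most $\lambda^k$ times a polynomial in $k$.
\end{proof}

\section{General estimates}\label{S5}

In this section, $\Sigma$ is arbitrary and we prove Theorem \ref{T4}. The upper bound rests on an observation of Benjamini and Tzalik \cite{BT}: at a vertex of a geodesic, the edges that lead forward and those that lead backward share the available degree. We apply this idea after projecting to $\F(\Sigma^\star)$, which removes $n$ from the base of the exponential.

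\begin{thm}\label{generalupper}
With $K$ as in Lemma \ref{projection},
$$
\Delta_k(\Sigma)\leq\kappa^{2K+1}(k+1)^K\left(\frac{\kappa^\star}{2}\right)^k.
$$
\end{thm}
\begin{proof}
Consider $T$ and $T'$ at distance $k$, and the map $\rho$ from Lemma \ref{projection}. Denote by $d^+(U)$ and $d^-(U)$ the numbers of direct flips that leave and reach a triangulation $U$. By Lemma \ref{projection}(ii), $d^+(U)+d^-(U)\leq\kappa^\star$.

Fix a subset $I$ of $\{1,\ldots,k\}$ with at most $K$ elements. There are at most $(k+1)^K$ such subsets. By Lemma \ref{direct}, it suffices to count the geodesics $T_0,\ldots,T_k$ from $T$ to $T'$ whose $i$-th flip is direct exactly when $i\notin I$. For such a geodesic, let $\xi_i=d^+(T_{i-1})$ and $\eta_i=d^-(T_i)$ if $i\notin I$, and let $\xi_i=\eta_i=\kappa$ otherwise. Building the geodesics one flip at a time from $T$, or from $T'$, shows that
$$
\sum\prod_{i=1}^k\frac1{\xi_i}\leq1\quad\mbox{and}\quad\sum\prod_{i=1}^k\frac1{\eta_i}\leq1,
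$$
where the sums are over these geodesics. By the Cauchy--Schwarz inequality, the sum of the products $\prod(\xi_i\eta_i)^{-1/2}$ is also at most $1$. When neither $i$ nor $i+1$ is in $I$, we have $\eta_i\xi_{i+1}\leq(\kappa^\star/2)^2$. At most $4K+2$ factors are not paired in this way, and each of them is at most $\kappa$. As $\kappa^\star\geq2$, every term of the sum is at least $\kappa^{-2K-1}(\kappa^\star/2)^{-k}$.
\end{proof}

The lower bound uses products of flip-graphs, as suggested in \cite[Remark 3.12]{PP}, with one-holed tori among the factors.

\begin{proof}[Proof of Theorem \ref{T4}]
The upper bound follows from Theorem \ref{generalupper}. For the lower bound, we can assume that $\psi g+p+b-3$ is positive. Let $h=p+b$. Number the punctures and boundary curves from $1$ to $h$, and pick a marked point $x_i$ on the $i$-th one. Cut off $g$ one-holed tori with loops based at $x_1$. Some of these loops may be homotopic to one another or to a boundary arc, which is harmless. If $h\geq4$, further cut along disjoint loops $\beta_2,\ldots,\beta_{h-1}$, where $\beta_i$ is based at $x_i$ and separates the tori and the points $x_j$ with $j<i$ from the points $x_j$ with $j>i$. The piece between $\beta_i$ and $\beta_{i+1}$ is a cylinder without punctures.

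By Theorem \ref{convex}, $\F(\Sigma)$ has a strongly convex subgraph that is a product of $r=g+\max\{h-3,0\}$ graphs. Among them, $g$ are flip-graphs of one-holed tori, and the others are bi-infinite paths. Let $\mu_i$ be $\psi$ or $1$ accordingly. By Lemma \ref{toruslower}, for every $j\geq0$, the $i$-th factor has two vertices at distance $j$ joined by at least $\mu_i^j/(3j+3)$ geodesics. Shuffling geodesics of the factors gives geodesics of the product. Hence, whenever $k_1+\cdots+k_r=k$,
$$
\Delta_k(\Sigma)\geq\frac1{(3k+3)^r}\binom{k}{k_1,\ldots,k_r}\mu_1^{k_1}\cdots\mu_r^{k_r}.
$$
The expansion of $(\mu_1+\cdots+\mu_r)^k$ has at most $(k+1)^r$ terms. Choosing the largest one completes the proof.
\end{proof}

\section{Polynomial cases}\label{S6}

As in \cite{PP}, let $\Lambda_k(\Sigma^\star)$ be the largest number of vertices in a ball of radius $k$ of $\F(\Sigma^\star)$, and let $\widetilde\Delta_k(\Sigma^\star)$ be the largest $\Delta_i(\Sigma^\star)$ with $i\leq k$. Theorem 4.1 of \cite{PP} bounds $\Delta_k(\Sigma)$ by a polynomial in these two quantities whose degree is of order $(2\kappa)^{n-b}$. A degree linear in $n$ suffices.

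\begin{thm}\label{reduction}
For every surface $\Sigma$, with $K=4n+K_0$ as in Lemma \ref{projection},
$$
\Delta_k(\Sigma)\leq\Bigl((\kappa+1)\Lambda_k(\Sigma^\star)\widetilde\Delta_k(\Sigma^\star)\Bigr)^{K+1}.
$$
\end{thm}
\begin{proof}
By Lemma \ref{direct}, a geodesic of length $k$ between two given triangulations is built in at most $K+1$ stages. Each stage consists of a possibly empty path of direct flips, after which we either stop or perform one more flip. By Lemma \ref{projection}(ii), the path of direct flips is determined by its image, which is a geodesic of length at most $k$ from a known vertex of $\F(\Sigma^\star)$. There are at most $\Lambda_k(\Sigma^\star)\widetilde\Delta_k(\Sigma^\star)$ such geodesics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
There are only two possibilities for $\Sigma^\star$. For both, $\Lambda_k(\Sigma^\star)$ and $\widetilde\Delta_k(\Sigma^\star)$ are at most polynomial in $k$ \cite[Section 5]{PP}. The upper bound therefore follows from Theorem \ref{reduction}.

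For the lower bound, consider a boundary curve with $n_i\geq2$ marked points. A loop parallel to that curve cuts off a polygon with $n_i+1$ vertices. This polygon has two triangulations without a common diagonal, and their distance is at least $n_i-2$. Since $b\leq2$, Theorem \ref{convex} provides a strongly convex subgraph $\mathcal{G}\times\F(\Sigma^\star)$ of $\F(\Sigma)$, where $\mathcal{G}$ has diameter at least $n-4$. Pick a geodesic of length $n-4$ in $\mathcal{G}$ and one of length $k-n+4$ in the infinite graph $\F(\Sigma^\star)$. Their $\binom{k}{n-4}$ shuffles are geodesics of $\F(\Sigma)$ with the same ends.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMRV}
E. Barnard, E. Meehan, N. Reading, and S. Viel, \emph{Universal geometric coefficients for the four-punctured sphere}, Ann. Comb. \textbf{22} (2018); arXiv:1602.03448.

\bibitem{BT}
I. Benjamini and E. Tzalik, \emph{On the number of shortest paths in graphs}, arXiv:2311.10014 (2023).

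\bibitem{Co}
J. N. Copher, \emph{Universal geometric coefficients for the dread torus}, arXiv:2611.36655 (2026).

\bibitem{DP}
V. Disarlo and H. Parlier, \emph{The geometry of flip graphs and mapping class groups}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1411.4285.

\bibitem{PP17}
H. Parlier and L. Pournin, \emph{Flip-graph moduli spaces of filling surfaces}, J. Eur. Math. Soc. \textbf{19} (2017), 2697--2737.

\bibitem{PP}
H. Parlier and L. Pournin, \emph{Counting geodesics between surface triangulations}, Math. Proc. Cambridge Philos. Soc. (2025); arXiv:2308.05688.

\bibitem{Po}
L. Pournin, \emph{The diameter of associahedra}, Adv. Math. \textbf{259} (2014), 13--42.

\bibitem{Sa}
L. Sabalka, \emph{Geodesics in the braid group on three strands}, arXiv:math/0311153 (2003).

\end{thebibliography}

\end{document}
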